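\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ot}{\otimes}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tD}{\widetilde{\mathcal{D}}}
\newcommand{\tL}{\widetilde{\mathcal{L}}}
\newcommand{\tR}{\widetilde{\mathcal{R}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
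\DeclareMathOperator{\rank}{rank}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Universal Gates from Unitary Braided Vector Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a unitary solution of the Yang--Baxter equation can be a universal quantum gate on its own: applied to pairs of qudits, with no single-qudit gates, it generates a dense subgroup of the projective unitary group. Every non-invertible weakly integral simple object of a unitary braided fusion category is localized by such a gate. In particular there are universal Yang--Baxter gates all of whose braid group images are finite, including gates that afford the Gaussian representations and gates of order two.
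\end{abstract}
\maketitle

\section{Introduction}

Let $\B_n$ be the braid group on $n$ strands, with standard generators $\sigma_1,\dots,\sigma_{n-1}$. A \textbf{unitary braided vector space} (unitary BVS) is a finite-dimensional Hilbert space $V$ together with an operator $c\in U(V\ot V)$ such that
$$(c\ot 1)(1\ot c)(c\ot 1)=(1\ot c)(c\ot 1)(1\ot c).$$
For $i\ne j$ let $c_{ij}$ denote $c$ acting on the $i$th and $j$th factors of $V^{\ot n}$, in that order. Then $\rho^c(\sigma_i)=c_{i,i+1}$ defines a unitary representation of $\B_n$.

The operator $c$ is also a two-qudit gate, and much of the interest in unitary BVSs comes from asking how powerful this gate can be. Almost every two-qubit gate is universal by itself \cite{DBE,Ll}, but the known results on Yang--Baxter gates point the other way. Kauffman and Lomonaco \cite{KL} obtained universality only after adjoining all single-qudit gates, a setting in which any entangling gate suffices \cite{BB}. Alagic, Bapat and Jordan \cite{ABJ} gave classical simulations of the braiding circuits for all solutions with $\dim V=2$ and for some families in higher dimensions.

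A second line of work relates BVSs to anyons. An object $X$ of a unitary braided fusion category defines homomorphisms $\C\B_n\to\End(X^{\ot n})$. Following Rowell and Wang \cite{RW}, a \textbf{unitary localization} of $X$ is a unitary BVS whose representation of $\C\B_n$ has the same kernel, for every $n$. Galindo \cite{Ga} recently proved that $X$ has a unitary localization whenever it is \emph{weakly integral}, that is, whenever its dimension $d_X$ satisfies $d_X^2\in\Z$. These are the anyons whose braid group images are expected to be finite.

Galindo and Rowell \cite[Conjecture 1.1]{GR1} conjectured that $\rho^c(\B_n)$ is virtually abelian for every unitary BVS, and finite if $c$ has finite order. They proved finiteness for Gaussian BVSs and virtual abelianness for those of group type; further families are treated in \cite{GR2}. The consequence they single out is that $\{c\}$ could never be a universal gate set. This is so if only the gates $c_{i,i+1}$ are allowed. In the circuit model, however, a gate may be applied to any pair of qudits, and the standard notion of universality is the following.

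\begin{defn}
Let $\dim V\ge2$. A gate $c\in U(V\ot V)$ is \textbf{universal} if, for all sufficiently large $n$, the closure of the group generated by the $c_{ij}$ contains $SU(V^{\ot n})$.
\end{defn}

No ancillas, encoding, measurements or additional gates are allowed here. We prove that the Yang--Baxter equation is no obstruction to universality in this sense, and neither is finiteness of the braid group images.

\begin{theorem}\label{main}
Let $X$ be a weakly integral simple object of a unitary braided fusion category. Then $X$ has a unitary localization $(V,c)$ with $c$ a universal gate if and only if $X$ is not invertible.
\end{theorem}

\begin{cor}\label{maincor}
There are unitary BVSs $(V,c)$ such that $c$ is a universal gate and $\rho^c(\B_n)$ is finite for all $n$. One can require in addition any one of the following:
\begin{enumerate}
\item[(a)] the representations $\rho^c$ are multiples of the Gaussian representations of any given modulus $m\ge2$;
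\item[(b)] $(V,c)$ localizes any given non-invertible simple object of $\Rep(D^\omega G)$, for $G$ a finite group;
\item[(c)] $c^2=1$, so that $\rho^c$ factors through the symmetric groups.
\end{enumerate}
\end{cor}

The simplest of these gates is written out in Example \ref{bell}.

The idea of the proof is that a BVS can be conjugated by operators that sit on the bonds between neighbouring qudits. On a line these operators commute and can be removed simultaneously, so the braid representation does not see them. When a qudit interacts with many others they cannot be removed. Section \ref{prelim} sets up this construction and states a general criterion, Theorem \ref{generic}, under which it generically gives universal gates. We verify the criterion for Gaussian BVSs in Section \ref{gaussian} and for weakly integral anyons in Section \ref{anyons}. The localization used there is a variant of Galindo's construction with the regular object \cite{Ga}. Theorem \ref{generic} is proved in Section \ref{proof}. We do not settle the conjecture of \cite{GR1} itself; see Section \ref{discussion}.

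\section{Preliminary Results}\label{prelim}

\begin{defn}
Let $(W,c)$ be a unitary BVS. A \textbf{gauge pair} for $(W,c)$ is a pair of commuting unital $*$-subalgebras $\cL,\cR\subset\End(W)$ such that $c$ commutes with $\cL\ot\cR$. We put $\cD=\cR\ot\cL$ (note the order). The gauge pair is \textbf{ample} if:
\begin{enumerate}
\item[(A1)] $\int_{U(\cD)}xcx^{-1}\,dx$ is a scalar $\lambda$ with $0<|\lambda|<1$;
\item[(A2)] the algebra $\End(W^{\ot3})$ is generated by the six operators $c_{ij}$ and the copies of $\cL$ and $\cR$ in the three factors.
\end{enumerate}
Here $U(\cD)$ is the unitary group of $\cD$, with its Haar probability measure.
\end{defn}

Given a gauge pair and $k\ge1$, set
$$V=\C^k\ot W\ot\C^k,\qquad \tL=M_k\ot\cL\ot1,\qquad \tR=1\ot\cR\ot M_k,$$
and $\tD=\tR\ot\tL\subset\End(V\ot V)$. We let $c$ act on $V\ot V$ through the two copies of $W$. For $w\in U(\tD)$ we call
$$c^w=wcw^{-1}\in U(V\ot V)$$
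a \textbf{gauge transform} of $c$.

\begin{lemma}\label{gauge}
The pair $(V,c^w)$ is a unitary BVS, and its representation of $\B_n$ is unitarily equivalent to $k^{2n}$ copies of the representation $\rho^c$ on $W^{\ot n}$.
\end{lemma}
\begin{proof}
The operators $w_{j,j+1}$ commute with each other because $\tL$ and $\tR$ commute. For $j\neq i$, the operator $w_{j,j+1}$ commutes with $c_{i,i+1}$ because $c$ commutes with $\tL\ot\tR$. Hence conjugation by $\prod_jw_{j,j+1}$ takes each $c_{i,i+1}$ to $c^w_{i,i+1}$.
\end{proof}

\begin{theorem}\label{generic}
Let $(W,c)$ be a unitary BVS with an ample gauge pair. For every sufficiently large $k$, the gate $c^w$ is universal for Haar-almost every $w\in U(\tD)$.
\end{theorem}

It is convenient to allow permutations of the qudits. For $g\in U(V\ot V)$, let $G_n(g)$ be the closure of the group generated by the $g_{ij}$ and the permutations of the factors of $V^{\ot n}$. The permutations normalize the closed group generated by the $g_{ij}$, so that group has finite index in $G_n(g)$. Thus $g$ is universal if and only if $G_n(g)\supset SU(V^{\ot n})$ for large $n$.

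The next lemma uses Hilbert functions in the manner of Ivanyos \cite{Iv}.

\begin{lemma}\label{hilbert}
Let $g\in U(V\ot V)$. Suppose that the only $v\in\End(V)$ for which $v\ot v$ commutes with $g$ are the scalars. Then $G_n(g)$ acts irreducibly on $V^{\ot n}$ for all large $n$.
\end{lemma}
\begin{proof}
Put $E=\End(V)$. Let $J\subset\mathrm{Sym}(E^*)$ be the ideal generated by the entries of the quadratic map $v\mapsto[g,v\ot v]$. The commutant of $G_n(g)$ consists of the symmetric tensors in $E^{\ot n}$ that commute with $g_{12}$. This is the annihilator of the degree $n$ part of $J$, so its dimension is the value at $n$ of the Hilbert function of $\mathrm{Sym}(E^*)/J$.

The projective scheme defined by $J$ has the single point $[1]$. A tangent vector there is represented by some $m\in E$ with $[g,m\ot1+1\ot m]=0$. Then $e^{tm}\ot e^{tm}$ commutes with $g$ for all $t$, so $m$ is scalar. The scheme is therefore a reduced point, and the Hilbert function is eventually $1$.
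\end{proof}

\section{Gaussian Braided Vector Spaces}\label{gaussian}

Fix $m\ge2$, and let $q=e^{2\pi i/m}$ for $m$ odd and $q=e^{\pi i/m}$ for $m$ even. On $W=\C^m$, with basis $\{e_a\}_{a\in\Z/m}$, let $Se_a=e_{a+1}$ and $Ze_a=q^{2a}e_a$. Put
$$U=S\ot Z,\qquad c=\frac1{\sqrt m}\sum_{j=0}^{m-1}q^{j^2}U^j.$$
The operators $u_i=U_{i,i+1}$ satisfy $u_i^m=1$ and $u_iu_{i+1}=q^2u_{i+1}u_i$, and distant ones commute. By \cite[Propositions 3.1 and 3.6]{GR1}, which extend \cite{GJ}, these relations imply that $(W,c)$ is a unitary BVS with finite braid group images. The representations $\rho^c$ are the Gaussian representations.

\begin{prop}\label{gaussample}
Let $\cL=\C1$ and let $\cR$ be the algebra of diagonal matrices. Then $(\cL,\cR)$ is an ample gauge pair for $(W,c)$.
\end{prop}
\begin{proof}
The algebra $\cR$ is generated by $Z$, and $1\ot Z$ commutes with $U$, so we have a gauge pair. Averaging over $U(\cR)\ot1$ kills $U^j$ for $0<j<m$. This gives (A1) with $\lambda=m^{-1/2}$.

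The terms of $c$ are eigenvectors of $\Ad(Z\ot1)$ with distinct eigenvalues. So the algebra generated by $c$, $Z\ot1$ and $1\ot Z$ contains $U$, and hence $S\ot1$. Since $S$ and $Z$ generate $\End(W)$, (A2) follows.
\end{proof}

Together with Lemma \ref{gauge} and Theorem \ref{generic}, this proves Corollary \ref{maincor}(a).

\begin{example}\label{bell}
Take $m=2$ and $V=\C^k\ot\C^2\ot\C^k$. Write
$$V\ot V=\C^k\ot\big(\C^2\ot\C^{k^2}\big)\ot\C^2\ot\C^k.$$
The gauge transforms of $c$ are the operators
$$\frac1{\sqrt2}\left(1+i\cdot1_k\ot\begin{pmatrix}0&v^*\\ v&0\end{pmatrix}\ot\begin{pmatrix}1&0\\0&-1\end{pmatrix}\ot1_k\right),\qquad v\in U(k^2).$$
Each is a Yang--Baxter operator of order $8$ with finite braid group images. For large $k$ and almost every $v$ it is a universal gate.
\end{example}

\begin{remark}
The set of $w$ in Theorem \ref{generic} for which $c^w$ is universal is also open. Indeed, density on $n\ge2$ qudits implies density on more qudits, and the pairs that topologically generate a projective unitary group form a nonempty open set \cite{Fi}. In the Gaussian case we may therefore take $w$ with entries in $\mathbb Q(i)$, so that $c^w$ has cyclotomic entries.
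\end{remark}

\section{Braided Vector Spaces from Weakly Integral Anyons}\label{anyons}

Let $\CC$ be a unitary braided fusion category, with unitary braiding $\beta$, positive spherical trace $\Tr$ and twist $\theta$; see \cite{EGNO} for background. We write $\bar A$ for the dual of $A$, and $AB$ for $A\ot B$. Fix a simple object $X$ with $d_X^2\in\Z$.

\subsection{A localization}

Let $\CC_0$ be the fusion subcategory generated by $X\bar X$. Let $\CC_1$ consist of the summands of the objects $AX$ with $A\in\CC_0$. In this section $p$ runs over the simple objects of $\CC_0$, and $q,s$ run over those of $\CC_1$.

The Galois conjugates of a dimension $d_A$ have absolute value at most $d_A$. So if an object has integer dimension, the dimension of each summand is Galois invariant and hence an integer. It follows that all $d_p$, and all $d_Xd_q=d_{q\bar X}$, are integers. Define
$$\Omega=\bigoplus_s\bar s^{\,\oplus d_Xd_s}.$$
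Then
\begin{equation}\label{regular}
\dim\Hom(\mathbf1,A\,\Omega)=d_Xd_A\qquad(A\in\CC_1).
\end{equation}
In particular $\dim\Hom(p,q\,\Omega)=d_Xd_qd_p$. Choose Hilbert spaces $L_p$ and $R_q$ of dimensions $d_p$ and $d_Xd_q$, and arbitrary unitaries $R_q\ot L_p\cong\Hom(p,q\,\Omega)$. Set
$$W=\bigoplus_{p,q}L_p\ot\Hom(q,pX)\ot R_q.$$
Let $X_n=X\,\Omega\, X\,\Omega\cdots X$, with $n$ copies of $X$. The chosen unitaries and composition of morphisms give a unitary isomorphism
\begin{equation}\label{chain}
W^{\ot n}\cong\bigoplus_{p,q}L_p\ot\Hom(q,pX_n)\ot R_q.
\end{equation}
So $\End(X_n)$ acts on $W^{\ot n}$ by a $*$-representation. The summands with $p=\mathbf 1$ show that it is faithful.

Let $c$ be the operator on $W\ot W$ given by the following element of $\End(X\Omega X)$:
\begin{equation}\label{b}
b=(1_X\ot\beta_{X,\Omega})(\beta_{X,X}\ot1_\Omega)(1_X\ot\beta_{X,\Omega}^{-1}).
\end{equation}

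\begin{lemma}\label{localization}
The pair $(W,c)$ is a unitary localization of $X$. The algebras $\cL=\bigoplus_p\End(L_p)$ and $\cR=\bigoplus_q\End(R_q)$ form a gauge pair for it.
\end{lemma}
\begin{proof}
Let $b_i\in\End(X_n)$ be $b$ applied to the $i$th and $(i+1)$st copies of $X$ and the $\Omega$ between them. Decompose $\Hom(q,pX_n)$ according to the simple objects $p'$ and $q'$ reached just before and just after this segment. Then $b_i$ acts only on the tensor factor $\Hom(q',p'X_2)$, where it acts as $b$. Thus $b_i$ acts on $W^{\ot n}$ as $c_{i,i+1}$.

Passing the $\Omega$-strands behind the $X$-strands by means of $\beta_{X,\Omega}$ gives a unitary $X^{\ot n}\Omega^{\ot(n-1)}\to X_n$. By naturality of the braiding it intertwines the $i$th braid generator of $X^{\ot n}$ with $b_i$. The first claim now follows from faithfulness. The second is clear from \eqref{chain} with $n=2$.
\end{proof}

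\subsection{Ampleness}

The commutant of $\cL$ and $\cR$ in $\End(W)$ is
$$\cZ=\bigoplus_{p,q}\End\big(\Hom(q,pX)\big)\cong\bigoplus_p\End(pX)\cong\bigoplus_q\End(X\bar q),$$
where the last identification uses $\Hom(q,pX)\cong\Hom(\mathbf1,pX\bar q)$.

In \eqref{chain} with $n=2$, the operator $c$ and the algebras $\cD$ and $\cZ\ot\cZ$ all act on the middle factors
$$H_{pq}=\Hom(q,pX\Omega X)\cong\Hom(\mathbf1,pXX\bar q\,\Omega).$$
The isomorphism is Frobenius reciprocity followed by $\beta_{X\bar q,\Omega}^{-1}$. It makes $H_{pq}$ a module over $\End(pXX\bar q)$, with the following properties.
\begin{enumerate}
\item[(i)] The module is faithful and its trace is $d_X\Tr$. Indeed, by \eqref{regular} the simple module indexed by $s$ has multiplicity $d_Xd_s$.
\item[(ii)] The operator $c$ acts as $1_p\ot\beta_{X,X}\ot1_{\bar q}$, by \eqref{b}.
\item[(iii)] The commutant of $\cD$ on $H_{pq}$ is the image of $\cZ\ot\cZ$, which is $\End(pX)\ot\End(X\bar q)$. Indeed, $\cD$ acts by all endomorphisms of the spaces $\Hom(p',q'\Omega)$.
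\end{enumerate}

\begin{prop}\label{catample}
If $X$ is not invertible, then the gauge pair $(\cL,\cR)$ is ample.
\end{prop}
\begin{proof}
Let $f\in\End(pX)$ and $g\in\End(X\bar q)$. Closing the $p$-strand of $f$, or the $\bar q$-strand of $g$, gives a scalar endomorphism of $X$. Since $\Tr(\beta_{X,X})=\theta_Xd_X$, we get
$$\Tr\big((f\ot g)(1_p\ot\beta_{X,X}\ot1_{\bar q})\big)=\frac{\theta_X}{d_X}\Tr(f\ot g).$$
Averaging over $U(\cD)$ is the trace-preserving conditional expectation onto the commutant of $\cD$. So (i)--(iii) give (A1) with $\lambda=\theta_X/d_X$, and $0<|\lambda|<1$ because $d_X>1$.

For (A2), let $t$ be the normalized trace of $\End(W)$, restricted to $\cZ$. Let $\varepsilon:\cZ\to\cZ$ replace each component in $\End(pX)$ by the scalar with the same categorical trace. Let $\varepsilon'$ do the same for the components in $\End(X\bar q)$. Both maps are idempotent. Both preserve $t$, since the $(p,q)$-block of $\cZ$ has multiplicity $d_Xd_pd_q$ in $W$. An element fixed by both is a scalar, because the bipartite graph of pairs $(p,q)$ with $\Hom(q,pX)\neq0$ is connected.

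We claim that if $z\in\cZ\ot\cZ$ commutes with $c$, then
\begin{equation}\label{markov}
(\id\ot\varepsilon')z=(\varepsilon\ot\varepsilon')z=(\varepsilon\ot\id)z.
\end{equation}
By (i) and (ii), the component of $z$ in $\End(pX)\ot\End(X\bar q)$ commutes with $1_p\ot\beta_{X,X}\ot1_{\bar q}$. Closing its $\bar q$-strand gives $f\ot1_X$ for some $f\in\End(pX)$, and
$$f\ot1_X=(1_p\ot\beta_{X,X})(f\ot1_X)(1_p\ot\beta_{X,X}^{-1}).$$
Now close the last strand. The two crossings on the right cancel, and we get $d_Xf\in\End(p)\ot1_X$. So $f$ is a scalar. This proves the first equality in \eqref{markov}. The second is its mirror image.

Let $z\in\End(W^{\ot3})$ commute with all the generators in (A2). Then $z\in\cZ^{\ot3}$, and \eqref{markov} gives $\varepsilon_iz=\varepsilon_j'z$ for all $i\ne j$, where subscripts indicate the factor. All six elements $\varepsilon_iz$, $\varepsilon'_jz$ are therefore equal. Their common value is fixed by every $\varepsilon_i$ and $\varepsilon'_j$, so it is the scalar $t^{\ot3}(z)$.

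On the component $p=\mathbf1$ the map $\varepsilon$ is the identity. So $z$ acts as the scalar $t^{\ot3}(z)$ on the nonzero subspace of $W^{\ot3}$ where the first factor has $p=\mathbf 1$. The faithful trace $t^{\ot3}$ is thus multiplicative on the commutant of the generators. This commutant is a $*$-algebra, so it equals $\C1$. Now (A2) follows from the double commutant theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{maincor}]
If $X$ is invertible then $\beta_{X,X}$ is a scalar, and so is the braiding of any localization. Otherwise combine Lemma \ref{localization} and Proposition \ref{catample} with Lemma \ref{gauge} and Theorem \ref{generic}.

Part (a) of the corollary was proved in Section \ref{gaussian}. A localization of $X$ has the same braid group images as $X$, and these are finite in $\Rep(D^\omega G)$ by \cite{ERW}. This gives (b). For (c), take $X$ to be the two-dimensional simple object of the symmetric category $\Rep(\mathfrak S_3)$.
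\end{proof}

\section{Generic Gauge Transforms}\label{proof}

We now prove Theorem \ref{generic}. Fix $(W,c)$ and an ample gauge pair, and put $d=\dim W$ and $N=k^2$. The implied constants in $O(1)$, $O(k)$ and $O(N)$ never depend on $k$, $w$ or $n$. \emph{Throughout, $k$ is sufficiently large.} The proof exploits the fact that $w$ has at least $N^2$ parameters, while the operators on either side of a bond have only $O(N)$.

Let $\cA=\End(W\ot W)$. We identify $\cA\ot M_N$ with the algebra of operators on $V\ot V$ that act trivially on the two outermost copies of $\C^k$. It contains $c$ and $\tD=\cD\ot M_N$. Let $\cD'$ be the commutant of $\cD$ in $\cA$. Let
$$\cP=\{u\ot v:\ u\in\End(W\ot\C^k),\ v\in\End(\C^k\ot W)\}\subset\cA\ot M_N$$
be the set of product operators. It has dimension $O(N)$. Its elements of rank $O(1)$ form a set of dimension $O(k)$.

Write $\varphi=\Ad(c)$. Fix a basis $\{x_i\}$ of $\cD$ consisting of Hermitian elements, and put
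$$y_i=\varphi(x_i)-x_i,\qquad\Delta=\sum_iy_i^2\in\cA.$$
Condition (A1) can be written as
\begin{equation}\label{twirl}
\int_{U(\cD)}x^{-1}\varphi(x)\,dx=\lambda c^{-1}.
\end{equation}
If $\Delta\xi=0$, then $\varphi(x)\xi=x\xi$ for all $x\in\cD$. So $\xi=\lambda c^{-1}\xi$, and $\xi=0$ because $|\lambda|<1$. Thus \emph{$\Delta$ is invertible}.

\subsection{Dimension counts}

For $a\in M_N$ put $\delta(a)=\min_{\mu\in\C}\rank(a-\mu)$. This function is subadditive, and the set $\{a:\delta(a)\le r\}$ has dimension at most $2rN+1$. Using a basis of $W$, we regard $z\in\cA\ot M_N$ as a $d^2\times d^2$ matrix with entries in $M_N$, and let $\delta(z)$ be the largest value of $\delta$ on an entry.

\begin{lemma}\label{sylvester}
For $f,g\in M_N$, the map $a\mapsto af-ga$ on $M_N$ has rank at least $N\max(\delta(f),\delta(g))$.
\end{lemma}
\begin{proof}
Its kernel consists of the homomorphisms of $\C[t]$-modules from $(\C^N,f)$ to $(\C^N,g)$. The first module is generated by $N-\delta(f)$ elements, so the kernel has dimension at most $N(N-\delta(f))$. Transposing gives the bound for $g$.
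\end{proof}

\begin{lemma}\label{count}
Let $\Lambda$ be a linear map from $\cA\ot M_N$ to a finite-dimensional vector space. Let $\cV$ and $\cV'$ be constructible subsets of its source and target. For almost every $w\in U(\tD)$ the following holds. If $z\in w^{-1}\cV w$ and $\Lambda z\in\cV'$, then the linear map
$$\tD\ni x\longmapsto\Lambda[x,z]$$
has rank at most $\dim\cV+\dim\cV'$.
\end{lemma}
\begin{proof}
Partition $\{(w,h)\in\tD^\times\times\cV:\Lambda(w^{-1}hw)\in\cV'\}$ into finitely many smooth locally closed subvarieties. By generic smoothness there is a dense Zariski open subset of $\tD^\times$ over which every piece projects submersively. It contains almost all of $U(\tD)$.

Let $(w,h)$ lie over this subset and put $z=w^{-1}hw$. For $x\in\tD$ choose, linearly in $x$, a vector $(wx,\dot h)$ tangent to the piece containing $(w,h)$. The corresponding derivative $\dot z$ of $z$ satisfies
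$$\Lambda[x,z]=\Lambda(w^{-1}\dot hw)-\Lambda\dot z.$$
The two terms factor through the differentials of morphisms from the piece to $\cV$ and to $\cV'$. These differentials have rank at most $\dim\cV$ and $\dim\cV'$.
\end{proof}

For each $k$ we will use Lemma \ref{count} for finitely many triples $(\Lambda,\cV,\cV')$, none of which depends on $w$.

\begin{lemma}\label{constant}
Fix $r=O(1)$. For almost every $w$ the following holds. If $h\in\cP$ and $\delta(w^{-1}hw)\le r$, then either $\rank h=O(1)$ or $h\in\cD'\ot1$.
\end{lemma}
\begin{proof}
Write $z=w^{-1}hw=z_0\ot1+z_1$, with $z_0\in\cA$ and $\rank z_1=O(1)$. Apply Lemma \ref{count} with $\Lambda=\id$, $\cV=\cP$ and $\cV'=\{\delta\le r\}$. It shows that
$$a\longmapsto[x_i\ot a,z]=[x_i,z_0]\ot a+[x_i\ot a,z_1]$$
has rank $O(N)$ on $M_N$. The second term has rank $O(N)$ as a function of $a$. The first has rank $N^2$ unless $[x_i,z_0]=0$. Hence $z_0\in\cD'$, and $h=z_0\ot1+wz_1w^{-1}$. If $z_0=0$ then $\rank h=O(1)$.

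Suppose that $z_0\ne0$, and write $h=u\ot v$. The entries of $h$ are the matrices $f\ot g$, where $f,g\in M_k$ are entries of $u$ and $v$. Each differs from a scalar by a matrix of rank $O(1)$. For some entry $f_0\ot g_0$ this scalar $\mu$ is nonzero. Then $f_0\ot g_0$ has corank less than $k$, so $f_0$ and $g_0$ are invertible. Moreover $f_0\ot1-\mu(1\ot g_0^{-1})$ has rank less than $k$. By Lemma \ref{sylvester}, applied to $M_k$, both $f_0$ and $g_0$ are scalars.

For any entry $f$ of $u$ we now have $k\,\delta(f)=\delta(f\ot g_0)=O(1)$, so $f$ is a scalar. The same holds for $v$. Thus $h\in\cA\ot1$. Since $h-z_0\ot1$ has rank less than $N$, it is zero.
\end{proof}

\subsection{Irreducibility}

\begin{prop}\label{irreducible}
For almost every $w$ there is an $n_0\ge 2$ such that $G_n(c^w)$ is irreducible for all $n\ge n_0$.
\end{prop}
\begin{proof}
We first show that any $h\in\cP$ commuting with $c^w$ lies in $\cD'\ot1$. The element $z=w^{-1}hw$ is fixed by $\varphi$. Apply Lemma \ref{count} with $\Lambda=\varphi-1$, $\cV=\cP$ and $\cV'=\{0\}$. It shows that
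\begin{equation}\label{ymap}
a\longmapsto(\varphi-1)[x_i\ot a,z]=(1\ot a)(y_iz)-(zy_i)(1\ot a)
\end{equation}
has rank $O(N)$. Lemma \ref{sylvester}, applied to each entry, gives $\delta(y_iz)=O(1)$. Since $z=\Delta^{-1}\sum_iy_i(y_iz)$, we have $\delta(z)=O(1)$.

By Lemma \ref{constant} it remains to treat the case $\rank h=O(1)$. In that case we may replace $\cV$ by a set of dimension $O(k)$, so \eqref{ymap} has rank less than $N$. The same argument then gives $\delta(z)=0$, that is, $z\in\cA\ot1$. As $\rank z<N$, this forces $h=0$.

Now suppose that $0\ne v\in\End(V)$ and that $v\ot v$ commutes with $c^w$. Expand the first $v$ in the matrix units of its left copy of $\C^k$, and the second in those of its right copy. The coefficients of $v\ot v$ are elements of $\cP$ that commute with $c^w$, so they lie in $\cD'\ot1$. Hence $v$ acts trivially on both copies of $\C^k$, say $v=1\ot v_0\ot1$, and $v_0\ot v_0\in\cD'$.

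It follows that $v_0$ commutes with $\cL$ and $\cR$. Also $v\ot v$ commutes with $w$, so $v_0\ot v_0$ commutes with $c$. By (A2), $v_0^{\ot3}$ is a scalar, and so is $v$. Lemma \ref{hilbert} completes the proof.
\end{proof}

\subsection{Rigidity and locality}

Let $\fg_n\subset\End(V^{\ot n})$ be the complexified Lie algebra of $G_n(c^w)$, and write $\psi=\Ad(c^w)$. At a generic $w$, no variation of $w$ changes $G_n(c^w)$ to first order, up to conjugacy. We use this to produce elements of $\fg_n$.

\begin{lemma}\label{rigid}
For almost every $w$ the following holds. For every $n\ge2$ and $x\in\tD$ there is an $m\in\End(V^{\ot n})$ such that
$$(\psi_{12}-1)(x_{12}-m)\in\fg_n,\qquad(\Ad(\pi)-1)m\in\fg_n\quad\text{for all }\pi\in\mathfrak S_n.$$
\end{lemma}
\begin{proof}
A compact Lie group has countably many conjugacy classes of closed subgroups \cite{Pa}. For each $n$ and each representative $H\subset U(V^{\ot n})$, consider the real algebraic set
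$$\{(w,g)\in U(\tD)\times U(V^{\ot n}):\ g^{-1}c^w_{12}g\in H,\ g^{-1}\mathfrak S_ng\subset H\}.$$
It is a finite union of smooth manifolds. By Sard's theorem, almost every $w$ is a regular value of the projections of all of these countably many manifolds.

For such a $w$, choose $H$ and $g_0$ with $G_n(c^w)=g_0Hg_0^{-1}$. By linearity we may assume that $x$ is skew-Hermitian. There is a smooth path $(w_t,g_t)$ in the above set with $w_t=(1+tx)w+o(t)$ and $g_t=(1+tm)g_0+o(t)$ for some $m$. Conjugating $c^{w_t}_{12}$ and $\pi$ by $g_0g_t^{-1}$ gives paths in $G_n(c^w)$. Differentiating them at $t=0$ gives the claim.
\end{proof}

From now on $w$ is generic, $n_0$ is as in Proposition \ref{irreducible}, and $n\ge n_0+2$. For $I\subset\{1,\dots,n\}$, an operator is \emph{supported on $I$} if it acts as the identity on the other factors. Let $G_I\subset G_n(c^w)$ be the copy of $G_{|I|}(c^w)$ supported on $I$. If $|I|\ge n_0$, then averaging over $\Ad(G_I)$ is the normalized partial trace $E_I$ over the factors in $I$. In particular
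\begin{equation}\label{ptrace}
E_I(\fg_n)\subset\fg_n\qquad(|I|\ge n_0).
\end{equation}

\begin{prop}\label{local}
We have $((\psi-1)x)_{12}\in\fg_n$ for all $x$ in a subspace of $\tD$ of codimension at most $2d^2N$.
\end{prop}
\begin{proof}
Let $x\in\tD$ and $y=(\psi-1)x$. Let $Q$ be the projection onto the orthogonal complement of $\fg_n$ for the Hilbert--Schmidt inner product. It commutes with $\Ad(G_n(c^w))$. Applying $Q$ to Lemma \ref{rigid} and replacing $m$ by $Qm$, we get an $\mathfrak S_n$-invariant $m$ with
$$Qy_{12}=(\psi_{12}-1)m.$$
The left side commutes with $G_{\{3,\dots,n\}}$, so it is supported on $\{1,2\}$. By symmetry, $(\psi_{ij}-1)m$ is supported on $\{i,j\}$ for all $i\neq j$.

Let $I=\{2,\dots,n\}$. Then $\Ad(g)m-m$ is supported on $I$ for each generator $g$ of $G_I$, and hence for all $g\in G_I$. Averaging shows that $m-E_Im$ is supported on $I$. So $m$ is the sum of an operator supported on $\{1\}$ and one supported on $I$. Expand $m$ using $\End(V)=\C1\oplus\fsl(V)$ in each factor. By symmetry, no nonzero component is traceless in two factors. Hence $m=\sum_iv_i$, where $v_i$ is a fixed $v\in\End(V)$ acting on the $i$th factor. Therefore
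$$\|Qy_{12}\|^2=\langle y_{12},Qy_{12}\rangle=\big\langle((\psi^{-1}-1)y)_{12},\,v_1+v_2\big\rangle.$$
This vanishes if the two partial traces of $(\psi^{-1}-1)y$ vanish. That operator lies in $\cA\ot M_N$, so its partial traces lie in $\End(W\ot\C^k)$ and $\End(\C^k\ot W)$. Their vanishing is a set of $2d^2N$ linear conditions on $x$.
\end{proof}

\begin{prop}\label{onesite}
The intersection of $\fg_n$ with the copy of $\tD$ on the first two factors has dimension at least $N^2-O(N)$. Moreover $\fg_n$ contains the copies of $[\tL,\tL]$ and $[\tR,\tR]$ on every factor.
\end{prop}
\begin{proof}
Let $\fh$ be the Lie algebra of all $z\in\cA\ot M_N$ with $(wzw^{-1})_{12}\in\fg_n$. Apply Proposition \ref{local} to $x=w(x_i\ot a)w^{-1}$. This gives a subspace $\fa\subset M_N$ of codimension $O(N)$ with $y_i\ot\fa\subset\fh$ for all $i$. Put
$$\fa_1=[\fa,\fa],\qquad\fa_{j+1}=[\fa_1,\fa_j],\qquad\fb=\fa_1\cap\dots\cap\fa_{d^2}.$$
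Since $\sum_i[y_i\ot a,y_i\ot a']=\Delta\ot[a,a']$, we have $\Delta^j\ot\fa_j\subset\fh$ for all $j\ge1$. As $\Delta$ is invertible, $1$ is a linear combination of $\Delta,\dots,\Delta^{d^2}$. Hence $1\ot\fb\subset\fh$.

In the rest of the proof, $\perp$ refers to the bilinear trace form. Suppose that $\fa',\fa''\subset M_N$ have codimension $O(N)$ and that $f\perp[\fa',\fa'']$. Then $[f,\fa']\subset(\fa'')^\perp$, so $[f,\cdot\,]$ has rank $O(N)$. By Lemma \ref{sylvester}, $\delta(f)=O(1)$. In particular $[\fa',\fa'']$ again has codimension $O(N)$. By induction there is an $r=O(1)$ with
$$\fb^\perp=\fa_1^\perp+\dots+\fa_{d^2}^\perp\subset\{f:\delta(f)\le r\}.$$
So $\fb$ has codimension $O(N)$. Since $w(1\ot\fb)w^{-1}\subset\tD$, the first claim follows.

Let $\mathfrak r$ be the space of $u\in\tR$ whose copy on the first factor lies in $\fg_n$. By \eqref{ptrace}, it contains the partial traces over the second factor of all elements of $w(1\ot\fb)w^{-1}$. Let $u\in\tR$ with $u\perp\mathfrak r$. Put $z=w^{-1}(u\ot1)w\in\tD$, and let $\tau=\tr\ot\,\id:\cA\ot M_N\to M_N$. Then $\tau(z)\in\fb^\perp$.

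Apply Lemma \ref{count} with $\Lambda=\tau$, $\cV=\cP$ and $\cV'=\{\delta\le r\}$. It shows that
$$a\longmapsto\tau[x_i\ot a,z]=[a,\tau(x_iz)]$$
has rank $O(N)$, so $\delta(\tau(x_iz))=O(1)$. The matrices $\tau(x_iz)$ are the coefficients of $z$ in the basis of $\cD$ dual to $\{x_i\}$. Hence $\delta(z)=O(1)$.

If $u\neq0$ then $u\ot1$ has rank at least $k$, so Lemma \ref{constant} gives $u\ot1\in\cD'\ot1$. Thus $u$ is central in $\tR$. So $\mathfrak r$ contains the orthogonal complement of the centre of $\tR$, which is $[\tR,\tR]$. The argument for $\tL$ is the same, and $\fg_n$ is invariant under permutations.
\end{proof}

\subsection{Density}

We now have enough of $\fg_n$ to identify it.

\begin{proof}[Proof of Theorem \ref{generic}]
Let $\fs=[\fg_n,\fg_n]$, a semisimple Lie algebra. By Proposition \ref{onesite}, it contains all copies of $[\tL,\tL]$ and $[\tR,\tR]$. We will use the following observation twice.

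\smallskip
$(*)$ \emph{A subspace of $\End(V^{\ot n})$ that contains all copies of $[\tL,\tL]$ and $[\tR,\tR]$, and is stable under every $\psi_{ij}$, generates $\End(V^{\ot n})$ as an associative algebra.}
\smallskip

Indeed, the algebra it generates contains all copies of $\tL$ and $\tR$, and hence those of $\tD$ and $\psi(\tD)$. Conjugating \eqref{twirl} by $w$ and using $\lambda\ne0$, we see that it contains every $c^w_{ij}$. So it contains every $c_{ij}$, and $(*)$ follows from (A2).

By $(*)$, $\fs$ acts irreducibly. Thus $\fg_n\subset\C1+\fs$ and $V^{\ot n}=\bigotimes_tH_t$, where the $t$th simple ideal of $\fs$ acts irreducibly on $H_t$ and trivially on the other factors.

Consider one of the $2n$ copies of $\C^k$, and write $V^{\ot n}=H'\ot\C^k$. Since $1\ot\fsl_k\subset\fs$, we can decompose $\fs$ as an $\fsl_k$-module:
$$\fs=(\mathcal E\ot\fsl_k)\oplus(\mathcal F\ot1),\qquad\mathcal E,\mathcal F\subset\End(H').$$
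The identity $[a\ot e_{12},a'\ot e_{23}]=aa'\ot e_{13}$ shows that $\mathcal E$ is a unital associative algebra. Also $[\mathcal F,\mathcal E]\subset\mathcal E$. So the ideal of $\fs$ generated by $1\ot\fsl_k$ is $[\mathcal M,\mathcal M]$, where $\mathcal M=\mathcal E\ot M_k$, and this ideal generates $\mathcal M$ as an associative algebra. On the other hand, any nonzero ideal of $\fs$ generates the full endomorphism algebra of a product of some of the $H_t$. It follows that our ideal is $\fsl(H_t)$ for a single $t$.

Write $\fs_i^L$ and $\fs_i^R$ for the simple ideals obtained in this way from the left and right copies of $\C^k$ in the $i$th factor. They contain the copies of $[\tL,\tL]$ and $[\tR,\tR]$ on that factor, respectively.

Suppose that $\fs_1^R\ne\fs_2^L$. Then $\tR$ on the first factor and $\tL$ on the second act on different spaces $H_t$. Every element of $\fg_n$ is a sum of operators each acting on a single $H_t$. So $\fg_n$ meets $\tD=\tR\ot\tL$ inside $\tR\ot1+1\ot\tL$, which has dimension $O(N)$. This contradicts Proposition \ref{onesite}.

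By symmetry $\fs_i^R=\fs_j^L$ for all $i\ne j$. Since $n\ge3$, all $2n$ ideals are equal to a single $\fsl(H_t)$. Then $\dim H_t\ge k^{2n}$, and every other $H_{t'}$ has dimension at most $d^n<k^{2n}$. So $\fsl(H_t)$ is the unique largest simple ideal of $\fs$, and it is stable under every $\psi_{ij}$. By $(*)$, $H_t=V^{\ot n}$. Therefore $G_n(c^w)\supset SU(V^{\ot n})$ for all $n\ge n_0+2$.
\end{proof}

\section{Discussion}\label{discussion}

The gates $c^w$ all have the same braid representations, up to multiplicity, as $c$. So the power of a Yang--Baxter gate in the circuit model cannot be read off from its braid group images. For the same reason our examples neither prove nor contradict \cite[Conjecture 1.1]{GR1}. They do restrict how it could be proved. A universal gate is not monomial or Clifford in any basis of $V$, and a proof must use the linear order of the tensor factors.

Several questions remain.
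\begin{enumerate}
\item What is the smallest dimension of a unitary BVS with universal braiding? How many qudits are needed before density sets in? Our argument requires both $k$ and $n$ to be large.
\item Which unitary BVSs have the same braid representations, up to multiplicity, as a universal one? Theorem \ref{main} concerns simple objects only.
\item Which interaction graphs suffice? In Corollary \ref{maincor} a directed path gives a finite group and the complete directed graph gives a dense one. What happens on a square lattice, or on a path whose edges may be used in both directions?
\end{enumerate}

\end{document}
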